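\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\pl}{\partial}
\newcommand{\step}[1]{\medskip\noindent{\bf #1 --- }}

\title{Exceptional webs made of pencils of lines and one foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2004, Pirio and Tr\'epreau classified the exceptional webs $\T(x,y,x+y,x-y,u)$ under the assumption that $\T(x,y,u)$ has maximal rank. Pereira and Pirio later classified the exceptional webs made of pencils of lines and one more foliation, under the assumption that the web is defined on a compact surface. In this article we remove both assumptions. We determine all germs of exceptional webs made of any number of pencils of lines, in any position, and one arbitrary germ of foliation.

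Besides the webs that live on the projective plane or on a torus, there are exactly three. They are obtained by adding to $\T(x,y,x+y,x-y)$ the level curves of $\tanh x\tanh y$, of $\sin x\sin y$ or of $e^x+e^y$.
\end{abstract}

\maketitle

\section{Introduction}

All our objects are complex analytic, and webs are germs at a point of $\PP^2$. We write $\F(u)$ for the foliation by the level curves of a function $u$. A $d$-web $\T(u_1,\dots,u_d)$ is a set of $d$ pairwise transverse foliations $\F(u_j)$. We say that a $1$-form \emph{belongs} to a foliation if it is closed and vanishes on the leaves. An \emph{abelian relation} of a web is a family of forms with sum zero, one belonging to each foliation. The dimension of the space of these relations, or \emph{rank}, is at most
\begin{equation}\label{bol}
\rho(d)=\tfrac12(d-1)(d-2).
\end{equation}
This is Bol's inequality, and the rank is called \emph{maximal} when it equals $\rho(d)$.

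A reduced curve of degree $d$ in the dual plane defines a $d$-web of lines, called \emph{algebraic}. A union of $d$ lines gives $d$ pencils. The following results go back to Abel, Lie and the school of Blaschke.

\begin{theorem}[\cite{BB}, \cite{PP2}]\label{classical}
An algebraic web has maximal rank, and its abelian relations are those given by the regular differentials of the curve. A web of lines of maximal rank is algebraic. A $4$-web of maximal rank is the image of an algebraic web by a local diffeomorphism.
\end{theorem}

A web of maximal rank that is not such an image is \emph{exceptional}. The first example, due to Bol, consists of four pencils of lines and a pencil of conics. Many of those found since have the same shape, and it is this shape that we study. We fix $p\ge4$ distinct points $q_1,\dots,q_p$ of $\PP^2$, called the \emph{vertices}. We denote by $\F_k=\F(t_k)$ the pencil of lines through $q_k$, and by $\W$ the web of these pencils.

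\begin{definition}
A germ of foliation $\F$, transverse to $\W$, is \emph{admissible} if $\W\cup\{\F\}$ has maximal rank.
\end{definition}

An admissible foliation by lines is a pencil, by Theorem \ref{classical}. Any other admissible foliation gives an exceptional web \cite[Proposition 2.1]{PP}. With three pencils or fewer there is no exceptional web of this shape.

\smallskip
Two classifications are known. Pirio and Tr\'epreau \cite{PT} consider the webs
\[
\T[u]=\T(x,\,y,\,x+y,\,x-y,\,u).
\]
Let $\theta_1,\dots,\theta_4$ be Jacobi's theta functions with parameter $\tau$, normalized so that the zeros of $\theta_1$ are $\pi\Z+\pi\tau\Z$. They prove that $\T[u]$ is exceptional for
\[
(\E_\tau)\qquad u=\frac{\theta_1(x)\theta_1(y)}{\theta_4(x)\theta_4(y)},
\]
and for the five functions
\[
\text{(A) }\tanh x\tanh y,\quad \text{(B) }\sin x\sin y,\quad \text{(C) }e^x+e^y,\quad \text{(D) }x^2-y^2,\quad \text{(E) }x^2+y^2,
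\]
the last three of which come from \cite{Pi}. They also prove that there is no other example \emph{for which $\T(x,y,u)$ has maximal rank}.

Pereira and Pirio \cite{PP} allow any pencils but require the web to be \emph{defined on a compact surface}. When $\F$ is an algebraic foliation of $\PP^2$, they find four infinite series and thirteen sporadic webs \cite[Theorem 2]{PP}, among them (D) and (E). On complex tori they find the $\E_\tau$ and three more webs, $\E_5$, $\E_6$ and $\E_7$, which we regard as periodic webs on $\C^2$ \cite[Theorem 3]{PP}.

We solve the problem with no assumption on $\F$.

\begin{theorem}\label{main}
Let $\W$ consist of $p\ge4$ pencils of lines and let $\F$ be any germ of foliation. The web $\W\cup\{\F\}$ is exceptional if and only if it is projectively equivalent to a germ of one of the following:
\begin{enumerate}
\item one of the webs on $\PP^2$ listed in \cite[Theorem 2]{PP};
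\item one of the elliptic webs $\E_\tau$, $\E_5$, $\E_6$, $\E_7$;
\item one of the webs {\rm(A), (B), (C)}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Every exceptional web $\T[u]$ is, up to an affine map preserving $\T(x,y,x+y,x-y)$, a germ of some $\E_\tau$ or of one of the webs {\rm(A)--(E)}. Four pencils of parallel lines lie in an exceptional $5$-web only if their cross-ratio is harmonic or equianharmonic.
\end{corollary}

In \S2 we show that an admissible germ can be continued along every path that avoids the lines joining the vertices, and we describe its singular points. In \S3 the vertices are collinear. The tangency loci of $\F$ with the pencils are then arrangements of lines, which we classify and which determine $\F$. A reader interested only in Corollary \ref{cor} may stop there. In \S4 the vertices are not collinear, and we prove that $\F$ is algebraic.

\smallskip
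The webs in Theorem \ref{main} were all known to be exceptional. What we prove is that the list is complete. Our debts to earlier work are the following. The differential equation behind Lemma \ref{tang} is the one written in \cite[\S4]{PT} for parallel pencils. The barycentric foliations are due to Pereira and Pirio, and Lemma \ref{tang} also follows from \cite[Theorem 1]{PP} and Mih\u aileanu's curvature criterion. We use two classification results of \cite{PP} without reproving them: Corollary 2, on singular points, and Theorem 2, once $\F$ is known to be algebraic. Lemma \ref{conic} adapts the Poincar\'e--Blaschke method \cite{BB} and C.~Segre's theory of the foci of a family of planes. We do not address Chern's general problem, the classification of all exceptional webs.

\section{Remarks on the webs $\T(t_1,\dots,t_p,u)$}

Let $\Delta$ be the union of the lines containing at least two vertices. Put $M=\PP^2\setminus\Delta$ and $B_k=t_k(M)\subset\PP^1$, and let $\widetilde M$, $\widetilde B_k$ be the universal covers. The base point of our germs lies in $M$. For $J\subset\{1,\dots,p\}$, let $\A_J$ be the space of forms $\sum_{k\in J}\phi_k(t_k)\,dt_k$.

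Let $\F=\F(u)$ be admissible, and let $A$ be the space of forms in $\A_{\{1,\dots,p\}}$ that belong to $\F$. Since $\W$ has maximal rank, $\dim A=\rho(p+1)-\rho(p)=p-1$. A basis of $A$ gives a form with values in $\C^{p-1}$,
\[
\Omega=F'(u)\,du=\Omega_1+\dots+\Omega_p,
\]
where $\Omega_k$ belongs to $\F_k$. The components of $F'$ are linearly independent.

\begin{lemma}\label{cont}
Each $\Omega_k$ extends to a meromorphic form on $\widetilde B_k$.
\end{lemma}

\begin{proof}
Let $X$ be a rational vector field tangent to $\F_k$, and put $V=\sum_{j\ne k}\Omega_j(X)=F'(u)\,Xu$. The quotient $g$ of two components of $V$ is a nonconstant function of $u$. Hence
\begin{equation}\label{elim}
\Omega_k=V\,\frac{dg}{Xg}-\sum_{j\ne k}\Omega_j ,
\end{equation}
and the right-hand side involves only the $\Omega_j$ with $j\neq k$. This identity persists under meromorphic continuation.

Put a line of $\Delta$ at infinity and choose a Hermitian norm. Let $z$ lie in a compact set $K\subset M$. Let $s_k$ be the M\"obius function of $t_k$ that has its pole on a fixed line of $\Delta$ through $q_k$ and satisfies $s_k(z)=0$, $\|ds_k(z)\|=1$. Let $\iota_k$ parametrize by $s_k$ the line through $z$ orthogonal to the leaf of $\F_k$. By transversality there are $\kappa<1$ and $R_0>0$, depending only on $K$, such that
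\[
\iota_k(s)\in M,\qquad |s_j(\iota_k(s))|\le\kappa|s|\qquad(j\ne k,\ |s|<R_0).
\]
Suppose that a continuation of the $\Omega_j$ is meromorphic on the discs $|s_j|<R$. Then \eqref{elim}, read near the image of $\iota_k$, extends each $\Omega_k$ to $|s_k|<\min(R/\kappa,R_0)$. By iteration we reach the radius $R_0$. As $R_0$ is uniform on $K$, the $\Omega_k$ continue along every path of $M$. Every path of $B_k$ lifts to $M$ up to reparametrization, so the monodromy theorem concludes the proof.
\end{proof}

Thus $\F$ extends to a holomorphic foliation of $\widetilde M$ with a discrete singular set $Z$. Locally, let $\varpi$ be a holomorphic form with isolated zeros defining $\F$, and let $X_k$ be a nonvanishing vector field tangent to $\F_k$. The \emph{tangency divisor} $T_k$ is the divisor of $\varpi(X_k)$. Clearly
\begin{equation}\label{meet}
T_j\cap T_k=Z\qquad(j\ne k).
\end{equation}
The \emph{barycentric foliation} $\G_k$ is defined by the vector field
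\[
Y_k=\sum_{j\ne k}\frac{X_j}{X_jt_k}.
\]
It depends only on $\W$, and it is transverse to $\F_k$ on $M$ since $Y_kt_k=p-1$.

\begin{lemma}\label{tang}
Every component of $T_k$ is a leaf of $\F_k$ or of $\G_k$.
\end{lemma}

\begin{proof}
Regard functions as homogeneous functions of degree $0$ on $\C^3$, and let $D_k$ be the constant vector field given by $q_k$. The $D_k$ commute and $D_kt_k=0$, so $D_1\cdots D_pF(u)=0$. Dividing by $\prod D_ku$ gives
\begin{equation}\label{beta}
F^{(p)}+\beta F^{(p-1)}+\dots+\beta_1F'=0,\qquad \beta=\sum_{j<k}\frac{D_jD_ku}{D_ju\,D_ku}.
\end{equation}
Hence $\beta=-W'(u)/W(u)$, where $W\not\equiv0$ is the Wronskian of the components of $F'$.

Let $\Gamma$ be a component of $T_1$ that is not a leaf of $\F_1$. Near a general point of $\Gamma$, choose a submersive first integral $u$ and a reduced equation $c$ of $\Gamma$. As $u$ is not constant on $\Gamma$, the function $\beta$ has no pole along $\Gamma$. Now $D_1u$ is a unit times a power of $c$, and the other $D_ku$ are units. The polar part of $\beta$ therefore gives $\sum_{k\ge2}D_kc/D_ku=0$ on $\Gamma$. Since $du$ is proportional to $dt_1$ on $\Gamma$, this says that $Y_1c=0$ on $\Gamma$.
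\end{proof}

At a point of $M$, let $l_k$ and $m_k$ be linear forms defining the tangent lines to $\F_k$ and $\G_k$, and put $P=l_1\cdots l_p$.

\begin{lemma}\label{two}
If $\alpha_1,\dots,\alpha_n$ are distinct and $n\ge2$, then $\sum_{j\ne k}(\alpha_k-\alpha_j)^{-1}\neq0$ for at least two indices $k$. Consequently, for any nonzero linear form, there are at least two indices $k$ such that it does not divide $l_km_k$.
\end{lemma}

\begin{proof}
The sum is $Q''(\alpha_k)/2Q'(\alpha_k)$, where $Q(s)=\prod(s-\alpha_j)$, and $Q''$ has degree $n-2$. For the second statement, call the form $x$, and write the $l_k$ that are not proportional to it as $y+\alpha_kx$. The sum is then $Y_kx$, up to a nonzero factor.
\end{proof}

By Lemma \ref{tang}, the germ of $T_k$ at a point of $Z$ is $a_k$ times the leaf of $\F_k$ plus $b_k$ times the leaf of $\G_k$, for some integers $a_k,b_k\ge0$. Let $\varpi_0$ be the homogeneous part of lowest degree of $\varpi$ at that point.

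\begin{lemma}\label{types}
In suitable linear coordinates and up to constants, each point of $Z$ has one of the following types.
\[
\begin{array}{c|c|c|l}
\text{type}&P&\varpi_0&(a_k,b_k)\\ \hline
\mathrm{R}&\text{any}&x\,dy-y\,dx&(1,0)\\
\mathrm{I}&x^p-y^p&d(xy)&(0,1)\\
\mathrm{II}&xy(x^{p-2}-y^{p-2})&d(xy)&(1,0)\text{ for }l_k=x,y;\ (0,1)\text{ otherwise}\\
\mathrm{III}&xy(x^3+y^3)&d(x^3+y^3)&(0,2)\text{ for }l_k=x,y;\ (1,1)\text{ otherwise}\\
\mathrm{IV}&x(x^3+y^3)&d\big(x(x^3+y^3)\big)&(1,2)
\end{array}
\]
\end{lemma}

\begin{proof}
The polynomial $\varpi_0(X_k)$, with $X_k$ frozen at the point, vanishes identically for at most one $k$. For the other indices it is a multiple of $l_k^{a_k}m_k^{b_k}$. A common linear factor of the coefficients of $\varpi_0$ would thus divide $l_km_k$ for $p-1$ indices, against Lemma \ref{two}. So these coefficients are coprime, of positive degree.

Corollary 2 of \cite{PP} concerns a regular $p$-web, $p\geq4$, and a possibly singular foliation whose union has maximal rank. It states that $\varpi_0$ is a polynomial multiple of a constant form or of $x\,dy-y\,dx$, or else that $P$ and the foliation defined by $\varpi_0$ are as in one of the rows I--IV. This gives the first three columns. The last one is obtained by factoring $\varpi_0(X_k)$.
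\end{proof}

\section{Pencils of parallel lines and exceptional webs}

In this section the vertices lie on the line at infinity. Then $M=\widetilde M=\C^2$, and the linear forms $l_k$, $m_k$ do not depend on the point. By a \emph{dilation} we mean a homothety followed by a translation.

\begin{theorem}\label{parallel}
Let $\F$ be admissible and not a pencil. After an affine change of coordinates, $P$ and $\F$ appear in the following table.
\[
\begin{array}{c|l}
P&\F\\ \hline
x^p-y^p\ \text{ or }\ xy(x^{p-2}-y^{p-2})&\F(xy)\\
xy(x^2-y^2)&\E_\tau,\ \mathrm{(A)},\ \mathrm{(B)},\ \mathrm{(C)}\\
x(x^3+y^3)&\F\big(x(x^3+y^3)\big),\ \E_5\\
xy(x^3+y^3)&\F(x^3+y^3),\ \E_6\\
xy(x^4-y^4)&\E_7
\end{array}
\]
\end{theorem}

Here the name of a web stands for its nonlinear foliation. That of $\E_7$ is the foliation of $\E_{1+i}$. About $\E_5$ and $\E_6$ we use only that they are exceptional and periodic, and that their pencils are linearly equivalent to those in the table \cite{PP}. For $p=4$ the first row gives (E) and (D), so Corollary \ref{cor} follows from Theorem \ref{parallel}.

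The divisor $T_k$ consists of lines $\{l_k=\text{const}\}$, which we call \emph{invariant}, and of lines $\{m_k=\text{const}\}$, which we call \emph{mirrors}. We refer to these as the two \emph{kinds} of lines. Suppose that $Z\ne\emptyset$. By Lemma \ref{two}, each line of $T_k$ crosses some other $T_j$, and so it meets $Z$ by \eqref{meet}. Hence \emph{the set $Z$ and the integers $a_k,b_k$ at its points determine the $T_k$}. These in turn determine $\F$.

\begin{lemma}\label{four}
Two foliations of $\C^2$ coincide if they have the same tangency divisors with four pencils of parallel lines, and if these divisors are nonempty unions of lines.
\end{lemma}

\begin{proof}
On a general line, the two slopes are meromorphic functions that share four values, with multiplicities, and omit none of them. Nevanlinna's four-value theorem \cite{Ne} states that two distinct nonconstant meromorphic functions on $\C$ sharing four values with multiplicities omit two of these values. So the slopes agree.
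\end{proof}

Let $\lambda_1,\dots,\lambda_n$ be pairwise independent linear forms. A closed discrete set $E\subset\C^2$ with $0\in E\neq\{0\}$ is a \emph{grid} for these forms if, for all $j\ne k$,
\[
E=\{z:\ \lambda_j(z)\in\lambda_j(E),\ \lambda_k(z)\in\lambda_k(E)\}.
\]

\begin{lemma}\label{grid}
If $n\ge3$, a grid is a group, equal to $(E\cap\ker\lambda_1)\oplus(E\cap\ker\lambda_2)$, and $n\le4$. If $n=4$, the grid is a lattice of rank $4$, determined by the forms up to a homothety.
\end{lemma}

\begin{proof}
We may take $\lambda_1=x$, $\lambda_2=y$, $\lambda_3=x-y$. Note that $\lambda_j(E)=\lambda_j(E\cap\ker\lambda_k)$ for $j\neq k$. It follows that $\lambda_1(E)=\lambda_2(E)=\lambda_3(E)$. Call this set $\Lambda$. Then $E=\Lambda^2$ and $\Lambda-\Lambda=\Lambda$, so $\Lambda$ is a nonzero discrete group.

If $\lambda_4=x-\varepsilon y$, restriction to the three kernels gives $\lambda_4(E)=\Lambda=\varepsilon\Lambda=(1-\varepsilon)\Lambda$. Hence $|\varepsilon|=|1-\varepsilon|=1$, that is, $\varepsilon=e^{\pm i\pi/3}$, and $\Lambda$ is homothetic to $\Z[\varepsilon]$. A fifth form could only be $x-\bar\varepsilon y$. Its restriction to $\ker\lambda_4$ would give $(\varepsilon-\bar\varepsilon)\Lambda=\Lambda$, which is false.
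\end{proof}

\begin{proof}[Proof of Theorem \ref{parallel}]
We distinguish cases according to the singular set.

\step{1. $Z$ is empty.}
The slope of $\F$ is then a nonconstant holomorphic map $\C^2\to\PP^1$. By Picard's theorem at most two of the $T_k$ are empty. The $T_k$ are disjoint, so all their lines are parallel, say vertical. On any other vertical line the slope omits $p$ values and is constant. So we can take $u=y+v(x)$, where $s=v'$ is meromorphic and nonconstant.

Write $l_k=y+\alpha_kx$ for $k\le n$, where either $n=p$, or $n=p-1$ and $l_p=x$. If $k\le n$ and $T_k\ne\emptyset$, then $m_k$ is proportional to $x$. This means that $Q''(\alpha_k)=0$, with $Q$ as in Lemma \ref{two}. It therefore happens for exactly $n-2$ indices, and we normalize the two remaining $\alpha_k$ to $\pm1$. The coefficient in \eqref{beta} becomes
\[
\beta=\frac{s'\,Q''(s)}{2\,Q(s)}=\frac{n(n-1)}2\,\frac{s'}{s^2-1}.
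\]
It is a function of $x$ and also a function of $u$, so it is constant. After a dilation, $s=\tanh x$ and $e^u=e^y\cosh x$.

The space $A$ is stable under $\pl_y$. So it consists of forms $\phi(u)\,du$, where $\phi$ runs through a translation-invariant space of exponential polynomials. These forms are single-valued around the zeros of $\cosh x$, so $\phi$ is $2\pi i$-periodic. Hence $A$ has a basis of forms $e^{\lambda u}du$ with $\lambda\in\Z$.

The value $\lambda=0$ can occur only if $l_p=x$, because $du$ has vertical poles. So at least $n-1$ nonzero values occur. For each of them, the equation $D_1\cdots D_p\,e^{\lambda u}=0$ shows that $\cosh^\lambda x$ is a linear combination of the $e^{\lambda\alpha_kx}$. Thus $\lambda>0$, and the $\lambda+1$ numbers $1-2j/\lambda$, $0\le j\le\lambda$, are among the $\alpha_k$. It follows that the values of $\lambda$ are $1,\dots,n-1$ and that the $\alpha_k$ are the numbers $1-2j/(n-1)$. Taking $\lambda=n-2$, we see that $n-2$ divides $n-1$. So $n=3$ and $p=4$. The pencils are $x$, $y$, $y\pm x$, and $2e^u=e^{y+x}+e^{y-x}$. This is (C).

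\step{2. $Z$ is a point.}
The $T_k$ are those of the homogeneous foliation defined by $\varpi_0$. By Lemma \ref{four}, $\F$ is that foliation. Type R gives a pencil, and types I--IV give the polynomial entries of the table.

\medskip
From now on $Z$ has at least two points, and $0\in Z$.

\step{3. All points are of type R.}
Then $Z$ is a grid for the $l_k$, hence a lattice, and it preserves the $T_k$. By Lemma \ref{four} it preserves $\F$. With constant $X_k$, the quotient $\varpi(X_1)/\varpi(X_2)$ restricts, on a general line $\{l_1=\text{const}\}$, to an elliptic function with poles and no zero. This is impossible.

\step{4. Only R, I and II occur, $p\ge5$, and $P$ is not equivalent to $xy(x^4-y^4)$.}
The roots of $P$ in $\PP^1$ lie on a circle in type I and do not in type II, so these two types do not both occur. In type II we have $p\neq6$, and $P$ determines the two pencils $x,y$. Indeed, for $p\ge7$ they are the roots lying off the only circle that contains $p-2$ roots. For $p=5$ they are the only $l_k$ for which $m_k$ divides $P$. So all nonradial points have the same $(a_k,b_k)$, equal to $(0,1)$ for at least three indices.

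Among these indices choose $j\ne k$ with $l_j$ and $m_k$ independent. If there were a radial point, its invariant line in $T_j$ would meet a mirror of $T_k$ at a point of $Z$ where $a_j>0$ and $b_k>0$. No such point exists. So each $T_k$ consists of parallel lines, and $Z$ is a grid for $p\geq5$ forms, against Lemma \ref{grid}.

\step{5. Type III occurs.}
Put the origin at such a point. The axes are mirrors, so all singular points on them are of type III. Put $\Lambda=\{x:(x,0)\in Z\}$ and $\Lambda'=\{y:(0,y)\in Z\}$. If $l_k=x+\zeta y$ with $\zeta^3=1$, then $m_k=x-\zeta y$, and each line of $T_k$ meets both axes in $Z$. Hence
\[
T_k=\{x+\zeta y\in\Lambda\}+\{x-\zeta y\in\Lambda\},\qquad \Lambda=\pm\zeta\Lambda'.
\]
So $\Lambda'=\Lambda$, this set is stable under the sixth roots of unity, and it is not $\{0\}$. For $x,y\in\Lambda$, the vertical mirror through $(x,0)$ and the horizontal mirror through $(0,y)$ meet at a point of type III. Therefore $x+y\in\Lambda$, and $\Lambda$ is homothetic to $\Z[e^{i\pi/3}]$.

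The three divisors above determine $Z$ and the type of each of its points. So, for this $P$, there is up to dilation at most one admissible foliation with several singular points. The foliation of $\E_6$ is periodic and does not fall under case 1, so it is that one.

\step{6. Type IV occurs.}
Put the origin at such a point. The only other possible type is R. Since $a_k=1$ in both types, $Z$ is a grid for the $l_k$, and it is determined up to a homothety. The set $Z'$ of points of type IV is the set of singular points lying on mirrors. It contains the infinite sets $Z\cap\ker m_k$, and it is a grid for the $m_k$. By Lemma \ref{grid},
\[
Z'=(Z\cap\ker m_1)\oplus(Z\cap\ker m_2).
\]
So $\F$ is again unique up to dilation, and it is the foliation of $\E_5$.

\step{7. $P=xy(x^2-y^2)$ or $P=xy(x^4-y^4)$.}
This is the remaining case. The $l_k$ form the pairs $\{x,y\}$, $\{x\pm y\}$ and, if $p=6$, $\{x\pm iy\}$. The form $m_k$ is the partner of $l_k$. By Lemma \ref{types}, all $p$ lines through a singular point occur in $\sum T_k$ with multiplicity one, and the two lines of a pair are of the same kind. By \eqref{meet}, two nonparallel lines of $\sum T_k$ meet in $Z$, except precisely when their directions form a pair and their kinds differ.

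We first use only the first two pairs. Put $S=x(Z)$ and $S'=\{x:(x,0)\in Z\}$. Cutting with the two diagonals through $0$ gives $y(Z)=S=-S$. Cutting with the axes gives
\[
(x+y)(Z)=(x-y)(Z)=\{y:(0,y)\in Z\}=S'=-S'.
\]
Hence
\[
Z=\{x\in S,\ x+y\in S'\},\qquad S'-S\subset S.
\]
For $c\in S$, the lines $x=c$ and $y=c$ are of the same kind as the axes exactly when $c\in S'$. So $Z$ contains $S'\times S'$ and $(S\setminus S')\times(S\setminus S')$. It follows that $S'$ and $S$ are groups and that $[S:S']\le2$.

Exchanging the two pairs replaces $(S,S')$ by $(S',2S)$. So $[S':2S]\le2$, and the line $x\pm y=c$ is of the same kind as the diagonals through $0$ exactly when $c\in2S$. Thus $T_1,\dots,T_4$ are determined by $S$, $S'$ and the kinds of the lines through the origin.

\emph{Suppose that $S$ has rank $2$.} Both indices are then equal to $2$. The map $(x,x+y)$ sends $Z$ onto $S/S'\times S'/2S$. So we can move the origin to a point where the axes are invariant and the diagonals are mirrors. After a homothety,
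\[
S=\tfrac\pi2\Z+\tfrac{\pi\tau}2\Z,\qquad S'=\pi\Z+\tfrac{\pi\tau}2\Z .
\]
The admissible foliation of $\E_\tau$ has the same data. Indeed, its origin is of the kind just described, the zeros and poles of $\theta_1/\theta_4$ form $S'$, and the critical points of this function form $\frac\pi2+S'$. By Lemma \ref{four}, $\F$ is the foliation of $\E_\tau$.

If $p=6$, the same argument applied to the first and third pairs gives $iS=S$ and $iS'=S'$. So $S$ has rank $2$, it is homothetic to $\Z[i]$, and $S'=(1+i)S$. We can take $\tau=1+i$, and we obtain $\E_7$.

\emph{Suppose that $S$ has rank $1$}, so that $p=4$. Exactly one of the two indices is $2$. After exchanging the pairs if necessary and applying a dilation, $S=\frac\pi2\Z$, $S'=\pi\Z$, and the axes are invariant. If the diagonals are mirrors, these are the data of $\sin x\sin y$, which is (B). Otherwise they are the data of $\sin x/\sin y$. This is (A) in other affine coordinates, since $u=\tanh x\tanh y$ satisfies $(1+u)/(1-u)=\cosh(x+y)/\cosh(x-y)$.
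\end{proof}

\section{Algebraicity of the foliation when the vertices are not collinear}

We now prove the following result. Together with Theorem \ref{parallel} and \cite[Theorem 2]{PP}, it gives Theorem \ref{main}.

\begin{theorem}\label{alg}
If the vertices are not collinear, every admissible germ is a germ of an algebraic foliation of $\PP^2$.
\end{theorem}

The proof has two parts. We show by counting abelian relations that $\F$ has no monodromy, and then that it has no essential singularity along $\Delta$.

The group $\pi_1(M)$ acts on forms and foliations on $\widetilde M$. If $g\F=\F$, then $gA=A$. Suppose that $g\F\ne\F$ and that $J$ has $r\ge1$ elements. Consider the pairs $(\omega,\omega')$ of forms belonging to $\F$ and $g\F$ respectively. Bol's inequality, applied at a general point, gives
\begin{equation}\label{count}
\dim\{(\omega,\omega'):\ \omega-\omega'\in\A_J\}\le\rho(r+2)-\rho(r)=2r-1 .
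\end{equation}
For $J=\emptyset$ this space is zero.

\begin{lemma}\label{abelian}
The commutator subgroup of $\pi_1(M)$ fixes every $\Omega_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{cont}, a meridian of a line $L\subset\Delta$ fixes the forms coming from $\widetilde B_k$ whenever $q_k\notin L$. So a commutator $g$ of meridians of two distinct lines fixes all the $\Omega_j$ except possibly one, $\Omega_k$. Then $(g-1)A\subset\A_{\{k\}}$, and \eqref{count} forces $g\F=\F$. The form $(g-1)\Omega=(g-1)\Omega_k$ belongs to two different foliations, so it is zero. Finally, $\pi_1(M)$ is generated by one meridian of each line, and conjugates of meridians are meridians.
\end{proof}

We therefore have commuting operators $a_L$, one for each line of $\Delta$, whose product is $1$. For $L\ne L'$,
\begin{equation}\label{double}
(a_L-1)(a_{L'}-1)A\subset\A_J,\qquad J=\{k:\ q_k\in L\cap L'\},\qquad |J|\le1 .
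\end{equation}
Call $L$ a \emph{branch line} if $a_L\F\ne\F$. By \eqref{count}, a branch line with $r$ vertices satisfies $2r\ge p$. If there is one branch line, there are at least two.

One configuration with six vertices will require the next lemma. We say that a vector function is \emph{attached} to a foliation if the line it spans is constant along the leaves.

\begin{lemma}\label{conic}
Let $\Theta_i=V_i\,(dy-\sigma_i\,dx)$, $1\le i\le5$, be nonzero $\C^5$-valued forms belonging to five distinct foliations, with $\sum\Theta_i=0$. Suppose that the values of $V_5$ span $\C^5$. Then, near a general point:
\begin{enumerate}
\item the $V_i$ span a bundle $\Pi$ of rank $3$, and any three of them form a frame of $\Pi$;
\item there is an equation $y''=H(x,y,y')$, polynomial of degree at most $4$ in $y'$, satisfied by the leaves of every foliation to which a nonzero section of $\Pi$ is attached.
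\end{enumerate}
\end{lemma}

\begin{proof}
Each $V_i$ is attached to its foliation, so its derivatives lie in $\langle V_i,\pl_yV_i\rangle$. Moreover $\sum_i(\sigma_j-\sigma_i)V_i=0$ for each $j$, so any three of the $V_i$ span $\Pi$. Let $\Pi^+$ be the span of the $V_i$ and the $\pl_yV_i$. Note that no constant proper subspace of $\C^5$ contains $\Pi$.

We claim that $\Pi^+/\Pi$ has rank at least $2$. Since $\Pi$ is not constant, $\pl_yV_i\notin\Pi$ for at least three indices $i$. If the rank were $1$, we would have $\Pi^+=\Pi+\C\,\pl_yV_i$ for each of them. The plane $\langle V_i,\pl_yV_i\rangle$ is constant along the $i$-th foliation, so $\Pi^+$ would be too. Being constant along two foliations, $\Pi^+$ would be a constant subspace of dimension at most $4$. This proves the claim.

In particular $\Pi$ has rank at least $2$. Suppose that two of the $V_i$ form a frame of $\Pi$. Express a third one in this frame and differentiate along its foliation. This gives a nontrivial relation modulo $\Pi$ between the $y$-derivatives of the first two, against the claim. So (1) holds, and $\Pi^+=\C^5$.

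For $m\in\C$, the derivation $\pl_x+m\pl_y$ induces a linear map $\nabla_m:\Pi\to\C^5/\Pi$. We have $\nabla_mV_i=(m-\sigma_i)U_i$, where $U_i$ is the class of $\pl_yV_i$. The vectors $U_1,U_2,U_3$ span $\C^5/\Pi$, so they satisfy a single relation $\sum\mu_iU_i=0$. Applying $\nabla_{\sigma_4}$ to $\sum_i(\sigma_5-\sigma_i)V_i=0$ shows that we can take $\mu_i=(\sigma_4-\sigma_i)(\sigma_5-\sigma_i)\ne0$. Hence $\ker\nabla_m$ is the line spanned by
\[
N(m)=\sum_{i=1}^3\mu_iV_i\prod_{j\le3,\ j\ne i}(m-\sigma_j)=E_0+mE_1+m^2E_2,
\]
where $E_0,E_1,E_2$ is a frame of $\Pi$. Write $(\pl_x+m\pl_y)N(m)=\sum c_i(m)E_i$. The $c_i$ are polynomials in $m$ of degree at most $3$.

A section of $\Pi$ attached to a foliation of slope $y'$ is a multiple of $N(y')$. So along the leaves, the vector $\sum c_i(y')E_i+y''(E_1+2y'E_2)$ is a multiple of $N(y')$. Comparing the coefficients of $E_0$ and $E_1$ gives $y''=y'c_0(y')-c_1(y')$.
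\end{proof}

\begin{proposition}\label{mono}
There is no branch line, so $\F$ is defined on $M$.
\end{proposition}

\begin{proof}
Suppose that there are branch lines.

\step{1. $p=4$.}
At most one line contains three vertices. So some branch line contains only two, say $q_1$ and $q_2$. Let $a$ be its meridian. The identity
\[
a\Omega+(-\Omega)+(1-a)\Omega_1+(1-a)\Omega_2=0
\]
gives three independent relations of a $4$-web. By Theorem \ref{classical} they come from a reduced quartic $C$, whose canonical embedding is its plane embedding. In other words, there is a rational $\C^3$-valued form $\Theta$ on $C\subset\PP^2$ with the following property: for each of the four terms $\Xi$, the projectivization $[\Xi]$ takes its values in $C$, and $\Xi=[\Xi]^*\Theta$. In particular
\[
a\Omega=[a\Omega]^*\Theta,\qquad -\Omega=[\Omega]^*\Theta .
\]
Continuing the second identity along $a$ gives $-a\Omega=[a\Omega]^*\Theta$, which contradicts the first.

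\step{2. $p\ge5$ and there are exactly two branch lines.}
Let $L_1,L_2$ be these lines, $a,b$ their meridians, $r_1\le r_2$ their numbers of vertices, and $J$ the set of their common vertices. The operator $g=ab$ is the inverse of the product of the other meridians, so it preserves $\F$ and $A$.

Let $L'$ be another line of $\Delta$. By \eqref{double} and \eqref{count}, the subspace $(a_{L'}-1)A$ of $A$ is zero unless $L'$ meets $L_1$ at a vertex $q_k$. In that case it lies in $\{\omega\in A:(a-1)\omega\in\A_{\{k\}}\}$, which has dimension at most $1$. So $\dim(g-1)A$ is at most the number of vertices of $L_1$ that lie on a line of $\Delta$ other than $L_1$ and $L_2$.

For $\omega\in A$, \eqref{double} reads $(1+g)\omega-a\omega-b\omega\in\A_J$. If $a\F\ne b\F$, this gives $p-1\ge4$ independent relations among at most four foliations, against \eqref{bol}. So $a\F=b\F$. Applying \eqref{count} to the pairs $(2\omega,a\omega+b\omega)$ with $g\omega=\omega$, we get $\dim\ker(g-1)\le|J|$. Hence
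\[
p-1\le|J|+r_1,\qquad 2r_1\le p+|J| .
\]
This forces $|J|=1$, $p=5$ and $r_1=r_2=3$. But then no other line of $\Delta$ passes through the common vertex. So $\dim(g-1)A\le2$ and $\dim A\le3$, which is false.

\step{3. $p\ge5$ and there are at least three branch lines.}
Each of three such lines contains at least $p/2$ vertices. This forces $p=6$ and, after renumbering, the three lines carry the vertices with indices $\{1,2,3\}$, $\{1,4,5\}$ and $\{2,4,6\}$. Let $a,b,c$ be their meridians. The only other line of $\Delta$ through $q_1$ is $q_1q_6$. It contains two vertices, so it is not a branch line. Let $e$ be its meridian.

\emph{We have $a^2\Omega=b^2\Omega=\Omega$.} If $a^2\F\ne\F$, the $6$-web $\{\F_1,\F_2,\F_3,\F,a\F,a^2\F\}$ has $1+5+5>\rho(6)$ independent relations. So $(a^2-1)A\subset A\cap\A_{\{1,2,3\}}$. This intersection is zero, because the pairs $(\omega,a\omega)$ already reach the bound \eqref{count}. The same argument applies to $b$.

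\emph{The foliations $\F$, $a\F$, $b\F$, $ab\F$ are distinct.} Otherwise $a\F=b\F$, and $g=ab$ preserves $A$. By \eqref{double} and \eqref{count}, $\dim(1+g)A\le1$. If $g\omega=-\omega$, then $2\omega=(1-g)\omega$ has no term in $t_6$, so $(c-1)\omega\in\A_{\{2,4\}}$. These $\omega$ form a space of dimension at least $4$, against \eqref{count}.

\emph{We have $e\Omega=\Omega$.} Otherwise choose $\eta\neq0$ in $(e-1)A\subset A$. By \eqref{double}, the forms $(a-1)\eta$, $(b-1)\eta$ and $(a-1)(b-1)\omega$, $\omega\in A$, all lie in $\A_{\{1\}}$. This gives $7>\rho(5)$ independent relations of the web $\{\F,a\F,b\F,ab\F,\F_1\}$.

Since $(e-1)\Omega=(e-1)\Omega_1+(e-1)\Omega_6$, we get $e\Omega_1=\Omega_1$, and therefore $ab\,\Omega_1=\Omega_1$. The forms $(a^2-1)\Omega_k$, $k=1,2,3$, have sum zero. The only abelian relation of three pencils with collinear vertices is the linear one. So $(a^2-1)\Omega_1$ is a rational form in $t_1$ with no pole off the line $q_1q_2$. Likewise $(b^2-1)\Omega_1$ has no pole off $q_1q_4$. As $b=a^{-1}$ on $\Omega_1$, these two forms are opposite, so both vanish. We can thus write
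\[
a\Omega-\Omega=R_1+R_2+R_3,\qquad b\Omega-\Omega=R_1+R_4+R_5,
\]
where $R_k$ belongs to $\F_k$, $bR_1=-R_1$, and $b$ fixes $R_2$ and $R_3$. By \eqref{count}, no $R_k$ is zero.

Apply Lemma \ref{conic} to both identities, and call the bundles $\Pi$ and $\Pi'$. The first is spanned by the vector coefficients of $R_1,R_2,R_3$, so $b\Pi=\Pi$. It therefore contains the coefficients of $\Omega$, $b\Omega$ and $R_1$, which form a frame of $\Pi'$. So $\Pi=\Pi'$. The equation $y''=H$ is then satisfied by the five pencils $\F_1,\dots,\F_5$, which forces $H=0$. It is also satisfied by $\F$, whose leaves are therefore lines. So $\F$ is a pencil and has no branch line, a contradiction.
\end{proof}

We shall use Levi's extension theorem \cite{Siu} in the following form. A function on a surface that is meromorphic off an irreducible curve, and that extends meromorphically near one point of the curve, extends across the whole curve. A meromorphic function also extends across isolated points.

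\begin{proposition}\label{ext}
If a line $L\subset\Delta$ contains $r\le p-2$ vertices, the slope of $\F$ extends meromorphically near a point of $L$.
\end{proposition}

\begin{proof}
Take affine coordinates $(x,w)$ with $L=\{w=0\}$ and all the vertices $q_k=(x_k,w_k)$ at finite distance. The slope of $\F_k$ is $\sigma_k=(w-w_k)/(x-x_k)$. Assume that $q_1,q_2\in L$, and let $z_0$ be a general point of $L$.

For $q_k\notin L$, the $w$-component of $Y_k$ at $z_0$ is a nonzero multiple of
\[
\sum_{j\ne k,\ q_j\notin L}\big(1/\sigma_k-1/\sigma_j\big)^{-1}.
\]
By Lemma \ref{two} there are two such indices, say $p-1$ and $p$, for which $\G_k$ is transverse to $L$ at $z_0$. So is $\F_k$. The leaves of these foliations that lie in $T_k$ cannot accumulate near $z_0$, since $T_k$ is analytic off $L$. After moving $z_0$ along $L$, we thus find a bidisc $U$ centred at $z_0$ that meets neither $T_{p-1}$ nor $T_p$. If $\sigma$ is the slope of $\F$, the function
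\[
\lambda=\frac{\sigma-\sigma_p}{\sigma-\sigma_{p-1}}
\]
is holomorphic and nowhere zero on $U\setminus L$. For $k=1,2$ we have $T_k=\{\lambda=\lambda_k\}$, where $\lambda_k$ is holomorphic and nowhere zero on $U$. By \eqref{meet}, $T_1$ and $T_2$ do not meet in $U\setminus L$.

For $k=1,2$, the slopes of $\F_k$ and $\G_k$ have the form $w\,h(x)+O(w^2)$ on $U$. The definition of $Y_k$ gives, respectively,
\[
h=\frac1{x-x_k},\qquad h=\frac1{x-x_k}\Big(1+\frac{p-1}{c_k(x-x_k)-(r-1)}\Big),\qquad c_k=\sum_{j\ne k,\ q_j\in L}\frac1{x_j-x_k}.
\]
The second function has a negative residue at $x_k$ and nowhere else. So these four functions are distinct.

Fix $x_0$ near $x(z_0)$. We claim that there are no sequences $(x_0,w_n)\in T_1$ and $(x_0,w_n')\in T_2$ with $w_n\to0$ and $w'_n/w_n\to1$. Otherwise, by Lemma \ref{tang}, $T_1$ and $T_2$ contain graphs $w=\psi_n(x)$ and $w=\tilde\psi_n(x)$ through these points. Along a subsequence, $\psi_n/\tilde\psi_n$ tends to $\exp\int_{x_0}^x(h-\tilde h)$, for two distinct functions $h,\tilde h$ of our list. The limit is not constant and takes the value $1$ at $x_0$. By Hurwitz's theorem the graphs meet, which is impossible.

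Hence, on a sufficiently small disc around any point of $\C^*$ and for small $\epsilon$, one of the two functions $w\mapsto(\lambda/\lambda_k)(x_0,\epsilon w)$ omits $0$, $1$ and $\infty$. By Montel's theorem, the functions $\lambda(x_0,\epsilon w)$ form a normal family as $\epsilon\to0$. So $\lambda$ or $1/\lambda$ is bounded on a sequence of circles shrinking to $w=0$. By the maximum principle, $\lambda(x_0,\cdot)$ is meromorphic at $0$. This holds for every $x_0$, so Baire's theorem shows that the Laurent series of $\lambda$ in $w$ has finitely many polar terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Suppose first that no line contains $p-1$ vertices. By Propositions \ref{mono} and \ref{ext} and Levi's theorem, the slope of $\F$ is meromorphic on $\PP^2$, hence rational.

Otherwise, put $q_1,\dots,q_{p-1}$ at infinity and $q_p$ at the origin. The other lines of $\Delta$ contain two vertices each, so $\F$ extends to $\C^2$, and the $T_k$ extend to analytic curves of $\C^2$.

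All the singular points of $\F$ lie on finitely many lines through $0$. Indeed, at a nonradial point of $M$, Lemma \ref{types} leaves finitely many values for the cross-ratio of $\F_1,\F_2,\F_3,\F_p$, and this cross-ratio is a nonconstant function of $y/x$. A radial point lies on a line through $0$ contained in $T_p$, and there are finitely many such lines because $T_p$ is analytic at $0$. Let $\Xi$ be a finite union of lines through $0$ that contains $Z$ and $\Delta\cap\C^2$.

For $k<p$, let $l_k$ and $m_k$ be the linear forms of \S3 relative to the $p-1$ parallel pencils. From the definition of $Y_k$, the foliations $\F_k$, $\G_k$ $(k<p)$, $\F_p$ and $\G_p$ have the first integrals
\[
l_k,\qquad m_k^{\,p-1}/l_k,\qquad y/x,\qquad l_1\cdots l_{p-1}.
\]
These rational functions are pairwise independent, and their general fibres are irreducible.

Suppose that two divisors $T_j$ and $T_k$ have infinitely many components. By Lemma \ref{tang}, they contain infinitely many fibres of two of these functions, $f$ and $g$ respectively. Choose an irreducible fibre $\Gamma\subset T_j$ of $f$, not contained in $\Xi$, on which $g$ is not constant. On $\Gamma\setminus\Xi$ the function $g$ takes all values but finitely many. So $\Gamma$ meets $T_k$ outside $\Xi$, against \eqref{meet}.

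Hence at least three of the $T_k$ are algebraic. The cross-ratio of $\F$ with the three corresponding pencils omits $0$, $1$ and $\infty$ off an algebraic curve. Near a general point at infinity, it extends meromorphically on each transversal by Picard's theorem, and then in both variables by Baire's theorem as above. By Levi's theorem it is rational, and so is the slope of $\F$.
\end{proof}

\begin{thebibliography}{PP2}

\bibitem[BB]{BB} W. Blaschke and G. Bol, \emph{Geometrie der Gewebe}, Springer, Berlin, 1938.

\bibitem[Ne]{Ne} R. Nevanlinna, Einige Eindeutigkeitss\"atze in der Theorie der meromorphen Funktionen, \emph{Acta Math.} 48 (1926), 367--391.

\bibitem[PP]{PP} J. V. Pereira and L. Pirio, The classification of exceptional CDQL webs on compact complex surfaces, \emph{Int. Math. Res. Not.} (2010), 2169--2282. Statement numbers refer to arXiv:0806.3290.

\bibitem[PP2]{PP2} J. V. Pereira and L. Pirio, \emph{An invitation to web geometry}, IMPA Monographs 2, Springer, 2015; arXiv:1107.0595.

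\bibitem[Pi]{Pi} L. Pirio, Sur les tissus plans de rang maximal et le probl\`eme de Chern, \emph{C. R. Acad. Sci. Paris, Ser. I} 339 (2004), 131--136.

\bibitem[PT]{PT} L. Pirio and J.-M. Tr\'epreau, Une famille de 5-tissus plans exceptionnels, arXiv:math/0407268. See also Tissus plans exceptionnels et fonctions th\^eta, \emph{Ann. Inst. Fourier} 55 (2005), 2209--2237.

\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Techniques of extension of analytic objects}, Marcel Dekker, New York, 1974.

\end{thebibliography}

\end{document}
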